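\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\GaL}{\Gamma L}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Testing isomorphism of central Cayley graphs]{Testing isomorphism of central Cayley graphs over groups of bounded subnormal rank in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

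\begin{abstract}
A Cayley graph is central if its connection set is a union of conjugacy classes. We show that the isomorphisms between two central Cayley graphs over explicitly given groups of order $n$ can be found in time $\poly(n)$ whenever the subnormal subgroups of these groups have a bounded number of generators. This contains the known isomorphism tests for almost simple groups and for cyclic groups, and it covers all Cayley graphs over abelian groups of bounded rank. Dropping either the bound or centrality would give a polynomial-time isomorphism test for groups of exponent $3$ and class $2$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following case of the Graph Isomorphism Problem.\medskip

{\bf Central Cayley Graph Isomorphism Problem.} {\it Given the multiplication tables of groups $G$ and $G'$ of order $n$, and central Cayley graphs $\Gamma$ and $\Gamma'$ over these groups, find the set $\iso(\Gamma,\Gamma')$.}\medskip

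As in~\cite{PV}, Cayley graphs are colored. Thus $\Gamma$ is defined by a partition of $G$ into classes $X_0=\{1\},X_1,X_2,\ldots$, some of which may be empty, and a pair $(x,y)$ has color $i$ if $yx^{-1}\in X_i$. The graph is {\it central} if each class is closed under conjugation. Isomorphisms preserve colors. A nonempty set $\iso(\Gamma,\Gamma')$ is represented by one of its elements and generators of $\aut(\Gamma)$.\medskip

Ponomarenko and Vasil'ev~\cite{PV} solved the problem in polynomial time for almost simple groups; the Cayley representations of such graphs were later studied in~\cite{GGRV}. Over an abelian group every Cayley graph is central. Here polynomial-time algorithms are known for cyclic groups~\cite{EP,M04,MP2}, for groups of order $4p$~\cite{NP}, and for $C_p\times C_{p^k}$ with $p=2,3$~\cite{R}. For abelian groups of cube-free order, a reduction to Sylow subgroups was recently obtained under a hypothesis on block systems~\cite{WQYG}. We know of no earlier polynomial bound even for all $2$-generated abelian groups. For arbitrary graphs there is Babai's quasipolynomial algorithm~\cite{B16}, and the preprint~\cite{HJ} gives the bound $n^{O(\log n)}$.\medskip

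Let $d(S)$ be the least number of generators of a group $S$. We put
$$
r(G)=\max_S d(S)\qquad\text{and}\qquad a(G)=\max_S d(S/[S,S]),
$$
where $S$ runs over the subnormal subgroups of $G$, and call $r(G)$ the {\it subnormal rank} of~$G$. Clearly, $a(G)\le r(G)$.\medskip

{\bf Example.} A nontrivial subnormal subgroup of an almost simple group $G$ is almost simple, and hence $3$-generated~\cite{DL}. So $r(G)\le3$. If $G$ is abelian, then $r(G)=d(G)$.

\begin{theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be central Cayley graphs over explicitly given groups $G$ and $G'$ of order $n$. Suppose that $r(G),r(G')\le r$ and $a(G),a(G')\le a$, where $1\le a\le r$. Then $\iso(\Gamma,\Gamma')$ can be found in time
$$
n^{O(r+a^2\log 2a)}.
$$
In particular, the time is $\poly(n)$ for groups of bounded subnormal rank.
\end{theorem}

The case $r=3$ contains \cite[Theorem~1.1]{PV}, and the case $r=1$ is the isomorphism problem for circulant graphs. The next two statements follow from Theorem~\ref{main} and Subsection~\ref{rank}.

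\begin{corollary}\label{cor1}
For every fixed $r$, the set of isomorphisms can be found in time $\poly(n)$ for
\begin{enumerate}
\item[{\rm(i)}] arbitrary Cayley graphs over $r$-generated abelian groups,
\item[{\rm(ii)}] central Cayley graphs over groups all of whose subgroups are $r$-generated,
\item[{\rm(iii)}] central Cayley graphs over direct products of $r$ almost simple or cyclic groups.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
If $a(G),a(G')\le a$, then $\iso(\Gamma,\Gamma')$ can be found in time $n^{O(a^2\log 2a+\log\log n)}$. In particular, the time is $n^{O(\log\log n)}$ for groups with no abelian composition factors.
\end{corollary}

One would like to have a polynomial bound for all finite groups. We do not prove this. The next theorem shows that it would settle a long-standing case of the Group Isomorphism Problem, for which no polynomial bound is known (see \cite{IMQSZ,Sun}). This remains so for groups with trivial solvable radical. The same obstacle prevents us from dropping centrality, already for simple groups.

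\begin{theorem}\label{hard}
Testing isomorphism of explicitly given groups of exponent $3$ and nilpotency class $2$ reduces in polynomial time to testing isomorphism in each of the following classes:
\begin{enumerate}
\item[{\rm(i)}] Cayley graphs over elementary abelian $3$-groups,
\item[{\rm(ii)}] central Cayley graphs over direct powers of $\PGaL(2,8)$,
\item[{\rm(iii)}] Cayley graphs over the groups $\PSL(2,3^e)$.
\end{enumerate}
\end{theorem}

We leave open whether the term $\log\log n$ in Corollary~\ref{cor2} can be removed, and whether the exponent in Theorem~\ref{main} can be made linear in $r$.\medskip

Section~\ref{s2} collects facts on the subnormal rank, and Section~\ref{s3} proves Theorem~\ref{hard}. The proof of Theorem~\ref{main} uses the classification of finite simple groups, but no coherent configurations. We enumerate the possible chains of blocks of $K=\aut(\Gamma)$, and for every section of a chain, the possible overgroups of the primitive group induced on it (Section~\ref{s4}). Such an overgroup is either small enough for the method of Luks~\cite{L82}, or is built from alternating or projective groups. In the latter case, we show in Section~\ref{s5} that $K$ induces certain explicit permutations, modulo which the overgroup becomes small. The algorithm of Section~\ref{s7} finds these permutations from the bottom of the chain upwards, using the search procedure of Section~\ref{s6}.

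The idea of removing large composition factors before applying Luks's method comes from the work on circulant objects~\cite{EP,MP1,MP2}. Theorem~\ref{strips} is modelled on the decompositions in~\cite[Sections~4 and~6]{PV} and in~\cite{MP1}, which concern $k=1$ in our notation. As in~\cite{PV}, the main group-theoretic input is~\cite{LPS}.\medskip

{\bf Notation.}

Groups are finite, permutations act on the right, and logarithms are to base $2$.

For $g\in G$, the permutations $x\mapsto gx$ and $x\mapsto xg$ are denoted by $\lambda_g$ and $\rho_g$.

For $H\le G$, we put $H_{left}=\{\lambda_y:y\in H\}$, $H_{right}=\{\rho_y:y\in H\}$, and $H^*=H_{left}H_{right}$. A Cayley graph $\Gamma$ over $G$ is central if and only if $G^*\le\aut(\Gamma)$.

For $K\le\sym(G)$ and $H\subseteq G$, the group induced on $H$ by its setwise stabilizer in $K$ is denoted by $K^H$.

For a nonabelian simple group $T$ and $s\ge2$, the diagonal group $T^s.(\out(T)\times\sym(s))$ of degree $|T|^{s-1}$ is denoted by $D(s,T)$.

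We abbreviate $r+a^2\log 2a$ to $\omega$.

\section{The subnormal rank}\label{s2}

\subsection{Basic properties}\label{rank}
Neither $r(G)$ nor $a(G)$ increases when $G$ is replaced by a normal subgroup or a quotient. If $S$ is subnormal in $G\times G'$, then $S\cap G$ is subnormal in $G$ and the projection of $S$ is subnormal in $G'$. Hence
\begin{equation}\label{subadd}
r(G\times G')\le r(G)+r(G'),\qquad a(G\times G')\le a(G)+a(G').
\end{equation}

A group $G$ of order $n$ has at most $n^{r(G)}$ subnormal subgroups. They can be listed recursively in time $n^{O(r(G))}$, since every normal subgroup of a group is a product of normal closures of elements. Smallest generating sets are then found by exhaustive search. So we may assume that $r$ and $a$ are known to the algorithm.

\begin{lemma}\label{ra}
If $|G|=n\ge2$, then $r(G)\le\max\{a(G)+2,\ 3+\log\log n\}$.
\end{lemma}
\begin{proof}
Put $a=a(G)$. We prove the bound for $d(S)$, where $S\ne1$ is a quotient of a subnormal subgroup of $G$, by induction on $|S|$. Let $N$ be a minimal normal subgroup of $S$. If $N$ is nonabelian, then $d(S)\le\max\{d(S/N),3+\log\eta\}$ by~\cite{LT}, where $\eta\le\log n$ is the number of factors of order $|N|$ in a chief series of~$S$.

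Let $N$ be abelian and $d=\max\{a+2,d(S/N)\}$. A generating $d$-tuple of $S/N$ has $|N|^d$ lifts to $S$. Each lift generates $S$ or a complement to $N$, and each complement arises from one lift. The number of complements is at most $|Z^1(S/N,N)|$. Put $C=C_S(N)$. A cocycle restricts to a homomorphism $C/N\to N$, and there are at most $|N|^a$ of these. The cocycles vanishing on $C/N$ form the group $Z^1(S/C,N)$. Its order is less than $|N|^2$, because the first cohomology group of a faithful irreducible module is smaller than the module~\cite{AG}. So there are fewer than $|N|^d$ complements, and some lift generates~$S$.
\end{proof}

\subsection{Normal series and direct decompositions}

\begin{lemma}\label{count}
Let $|G|=n$ and $r(G)\le r$. Then
\begin{enumerate}
\item[{\rm(i)}] there are at most $n^{r+5}$ series $1=A_0<\cdots<A_l=G$ of normal subgroups,
\item[{\rm(ii)}] there are at most $n^{2r+2}$ unordered decompositions $G=G_1\times\cdots\times G_k$ with nontrivial factors, and $k!\le n^{r+2}$ for each of them.
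\end{enumerate}
The series and the decompositions can be listed in time $n^{O(r)}$.
\end{lemma}
\begin{proof}
Suppose that a direct product of $u$ simple groups, each of order at most $x$, is $r$-generated. The images of the generators in the factors give $u$ distinct epimorphisms from a free group of rank $r$ onto simple groups. There are at most two simple groups of any given order~\cite{KLST}. Therefore
\begin{equation}\label{simple}
u\le 2x\cdot x^r\le x^{r+2}.
\end{equation}

The group $G$ has at most $\mu^{r+2}$ minimal normal subgroups of order $\mu$. If $\mu$ is not a prime power, this follows from~\eqref{simple} applied to their product. If $\mu$ is a power of $p$, their product is elementary abelian of order at most $p^r$, and so has at most $\mu^r$ subgroups of order $\mu$. By induction, the number of chief series of $G$ is at most
$$
\sum_{\mu\ge2}\mu^{r+2}(n/\mu)^{r+4}\le n^{r+4}.
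$$
Every normal series is a subseries of a chief series, and a chief series has at most $n$ subseries. This proves~(i).

Fix a decomposition $G=I_1\times\cdots\times I_u$ into indecomposable factors. Choose a simple quotient $S_i$ of each $I_i$, and order the factors by increasing $|S_i|$. By~\eqref{simple} we have $i\le|S_i|^{r+2}$, whence $u!\le n^{r+2}$. By the Krull--Remak--Schmidt theorem, every decomposition of $G$ is obtained by grouping the $I_i$ and applying an automorphism. There are at most $u!$ groupings and at most $n^r$ automorphisms, and $k\le u$. This proves~(ii). Given the list of subnormal subgroups, all these objects can be enumerated directly.
\end{proof}

\section{Groups of unbounded rank}\label{s3}

\begin{proof}[Proof of Theorem~\ref{hard}]
Let $P$ be a group of exponent $3$ and class $2$. Then $B=P/[P,P]$ and $Z=[P,P]$ are vector spaces over $\F_3$, and commutation gives a bilinear map $b:B\times B\to Z$. By Baer's correspondence~\cite{Baer}, two such groups are isomorphic if and only if there are linear bijections $B\to B'$ and $Z\to Z'$ carrying $b$ to $b'$. We may assume that $|B|=|B'|$ and $|Z|=|Z'|$.

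In $V=B\oplus B\oplus Z$, consider the three summands and the two sets
$$
\{(x,x,0):x\in B\},\qquad \{(x,y,b(x,y)):x,y\in B\}.
$$
Let $\chi(w)$ record which of these five sets contain $w$. A linear bijection $V\to V'$ respecting the first four sets has the form $(\alpha,\alpha,\beta)$. It respects the fifth set exactly when $(\alpha,\beta)$ carries $b$ to $b'$. So $P\cong P'$ if and only if some linear bijection carries $\chi$ to $\chi'$.

Define a Cayley graph $\Gamma$ over $A=V\oplus V$ as follows. For $w\ne0$, the elements $(w,0)$, $(0,w)$, and $(w,w)$ get the colors $(1,\chi(w))$, $(2,\chi(w))$, and $(3,\chi(w))$. All other nonzero elements get one further color. A linear bijection carrying $\chi$ to $\chi'$ induces an isomorphism $\Gamma\to\Gamma'$.

Conversely, if $\Gamma\cong\Gamma'$, then some isomorphism takes $0$ to $0$. It respects the three families of parallel lines, so it has the form $(x,y)\mapsto(\alpha(x),\beta(y))$, where $\alpha(x)-\beta(y)$ depends only on $x-y$. Taking $x=y$ gives $\alpha=\beta$, and then $\alpha(x)-\alpha(y)=\alpha(x-y)$. Thus $\alpha$ is linear, and it carries $\chi$ to $\chi'$. Since $|A|\le|P|^4$, this proves~(i).

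Let $|A|=3^e$. The group $\PGaL(2,8)^e$ has order $1512^e<|A|^7$ and maps onto $A$. Pull back the coloring of $A\setminus\{0\}$, and give a new color to the nonidentity elements of the kernel. The resulting Cayley graph is central. It is obtained from $\Gamma$ by replacing each vertex with a clique of the new color. This proves~(ii).

Finally, $\PSL(2,3^e)$ has order less than $|A|^3$ and contains $A$. Give a new color to the elements outside $A$. The resulting graph consists of disjoint copies of $\Gamma$ joined by the new color. This proves~(iii).
\end{proof}

\section{Primitive groups containing $H^*$}\label{s4}

In this section, $H$ is a group of order $m>1$ with $r(H)\le r$ and $a(H)\le a$. The groups $H_{left}$ and $H_{right}$ are regular and centralize each other.

We use the O'Nan--Scott theorem~\cite[Chapter~4]{DM} in the following form. The domain of a primitive group $P$ can be identified with $\Lambda^k$, $k\ge1$, so that $P\le F\wr\sym(k)$ in product action, where one of the following holds:
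\begin{enumerate}
\item[(O1)] $k=1$ and $F=\AGL(d,p)$,
\item[(O2)] $F=D(s,T)$,
\item[(O3)] $F$ is an almost simple primitive group with socle $T$, and $\soc(P)=T^k$.
\end{enumerate}
Twisted wreath products fall under (O2) with $s=2$. We also use the Chermak--Delgado inequality \cite[Section~1G]{I}: if $T$ is a nonabelian simple group, then
\begin{equation}\label{CD}
|D|\,|C_T(D)|\le|T|\qquad\text{for all }D\le T.
\end{equation}

\subsection{Commuting regular subgroups}

\begin{lemma}\label{product}
Let $H$ be identified with $\Lambda^k$, $|\Lambda|\ge3$, so that $H^*\le F\wr\sym(k)$. Then $H=H_1\times\cdots\times H_k$, and the identification is a product of bijections $H_j\to\Lambda$ carrying $H_j^*$ into $F$.
\end{lemma}
\begin{proof}
Let $f$ belong to $H_{left}$ or $H_{right}$. Then $f$ commutes with a transitive group of isometries of the Hamming metric. So the distance from $x$ to $x^f$ does not depend on $x\in\Lambda^k$.

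Suppose that $f$ permutes coordinates $1,\ldots,c$ cyclically, where $c\ge2$. Their contribution to the distance depends only on $x_1,\ldots,x_c$, and the contribution of the other coordinates does not depend on these entries. Choosing $x_2,\ldots,x_c$ in turn, we can make $x$ and $x^f$ agree in the coordinates $2,\ldots,c$. Since $|\Lambda|\ge3$, we can also make them differ in all $c$ coordinates. This contradiction shows that $H^*\le F^k$.

The $j$th projections of $H_{left}$ and $H_{right}$ are transitive and commute, so both are regular. By comparing orders, each of $H_{left}$ and $H_{right}$ is the direct product of its projections. Let $H_j$ consist of those $y$ for which $\rho_y$ moves only the $j$th coordinate. Then $H_j$ is the line through the identity in the $j$th direction, and the assertion follows.
\end{proof}

The next proof uses the known connection between regular affine groups and radical rings~\cite{CDS}. For bounds of a similar kind, see~\cite{AK}.

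\begin{lemma}\label{affine}
If $H$ is identified with $\F_p^d$ so that $H^*\le\AGL(d,p)$, then $d\le a(2+\log a)$.
\end{lemma}
\begin{proof}
We may assume that the identity of $H$ is the zero vector. The group operation $x\circ y$ is affine in each variable, so $xy:=x\circ y-x-y$ is bilinear. It is associative because $\circ$ is. The resulting finite algebra $R$ is a group under $\circ$, so it is radical and hence nilpotent.

The ideals $R^i$ are normal subgroups of $H$, and $\circ$ coincides with addition on $R^i/R^{2i}$. Therefore $\dim R^i/R^{2i}\le a$ for all $i$. Let $R^c\ne0=R^{c+1}$ and $i=\lceil(c+1)/2\rceil$. Then $R^{2i}=0$ and $\dim R^i\ge c+1-i\ge c/2$, so $c\le2a$. The series $R\supseteq R^2\supseteq R^4\supseteq\cdots$ now gives $d\le a(1+\log 2a)$.
\end{proof}

\begin{lemma}\label{diagonal}
If $D(s,T)$ contains regular subgroups $D$ and $C$ centralizing each other, then $s\le19$.
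\end{lemma}
\begin{proof}
Put $\kappa=\prod p^{1/(p-1)}$, where $p$ runs over the prime divisors of $|T|$. Since $4$ divides $|T|$ and $|T|\ge60$, we have $\kappa^4\le12|T|\le|T|^{5/3}$. The index of $D\cap T^s$ in $D$ divides both $|T|^{s-1}$ and $|\out(T)|\,s!$, so it is at most $|\out(T)|\kappa^{s-1}$. The same holds for $C$. Also $|\out(T)|\le|T|$, because $T$ is $2$-generated. Applying~\eqref{CD} in each coordinate, we get
$$
|T|^s\ge|D\cap T^s|\,|C\cap T^s|\ge|T|^{2(s-1)-2-5(s-1)/6}.
$$
Hence $s-1\le18$.
\end{proof}

Let $q=p^e$. The image of $\GaL(1,q^d)$ in $\PGaL(d,q)$ is called the {\it Singer normalizer}. It contains the cyclic group $\F_{q^d}^\times/\F_q^\times$ with index $de$.

We need the infinite families in the classification of Liebeck, Praeger, and Saxl \cite[Theorem~1.1 and Tables~16.1--16.3]{LPS}. Let $F$ be an almost simple primitive group with socle $T$ and sufficiently large degree $v$, and let $D$ be a regular subgroup of $F$. Then one of the following holds:
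\begin{enumerate}
\item[(R1)] $T=\alt(v)$ in its natural action,
\item[(R2)] $T=\PSL(d,q)$ acts on the points of a projective space, and $D$ lies in a conjugate of the Singer normalizer,
\item[(R3)] $T=\alt(c)$ acts on $2$-subsets,
\item[(R4)] $T=\PSL(2,q)$ and $v=q(q-1)/2$, or $T=\alt(c)$ and $v\ge(c-3)!/2$.
\end{enumerate}

\begin{lemma}\label{as}
There is an absolute constant $v_0\ge6$ with the following property. Let $F\le\sym(\Lambda)$ be an almost simple primitive group with socle $T$ and degree $v>v_0$, and let $D,C\le F$ be regular subgroups centralizing each other. Then
\begin{enumerate}
\item[{\rm(i)}] {\rm(R1)} or {\rm(R2)} holds, and $D\cap T\ne1$,
\item[{\rm(ii)}] every automorphism of $T$ that commutes with the automorphisms induced by $D$ is induced by an element of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (R3), the group $D$ is $2$-homogeneous on $c$ points. So it is primitive and not regular on them, and its centralizer in $\sym(c)$ is trivial, a contradiction. Next, \eqref{CD} gives $v^2\le|T|\,|\out(T)|^2$, which fails in case (R4) for large $v$. In cases (R1) and (R2) we have $|\out(T)|<v$ for large $v$, so $D\cap T\ne1$. This proves~(i).

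Let $\theta$ be an automorphism as in~(ii). If $\theta$ is induced by a permutation of $\Lambda$, then this permutation centralizes $D$, because $C_{\sym(\Lambda)}(T)=1$. Hence it lies in $C$. Otherwise, $T=\PSL(d,q)$ with $d\ge3$, and $\theta$ is the inverse transpose map followed by an element of $\PGaL(d,q)$. By (R2), we may assume that $D$ contains the image of some $z\in\F_{q^d}^\times$ whose order $o$ modulo $\F_q^\times$ is at least $v/de$.

The eigenvalues of $z$ as a linear map are its conjugates over $\F_q$. Since $\theta$ fixes the image of $z$, comparing eigenvalues gives $z^{-p^i}\in z\F_q^\times$ for some $0\le i<de$. So $o$ divides $p^i+1$. It also divides $p^{de}-1$, and hence $p^{de-i}+1$. Thus $o\le q^{d/2}+1$, and
$$
q^{d-1}<v\le de\,(q^{d/2}+1).
$$
Only finitely many pairs $(d,q)$ with $d\ge3$ satisfy this inequality.
\end{proof}

\subsection{Frames}
Let $F\le\sym(\Lambda)$ and $v=|\Lambda|$. We call $F$ {\it small} if it is $\AGL(d,p)$ with $d\le a(2+\log a)$, or $D(s,T)$ with $s\le19$, or $\sym(\Lambda)$ with $v\le v_0$. In this case we put $F^\circ=F$.

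We call $F$ {\it large} if $v>v_0$ and $F$ is $\sym(\Lambda)$ or $\PGaL(d,q)$ acting on points. In this case we put $T=\soc(F)$. We let $F^\circ$ be the pointwise stabilizer of $v-2$ points in the first case, and of $d$ independent points in the second. The group $T$ is transitive on ordered tuples of this kind. Hence, for large $F$,
\begin{equation}\label{circ}
F=TF^\circ\qquad\text{and}\qquad|F^\circ|\le v^2.
\end{equation}

\begin{definition}
A {\it frame} on $H$ consists of a decomposition $H=H_1\times\cdots\times H_k$, a small or large group $F\le\sym(\Lambda)$, and bijections $H_j\to\Lambda$; here $k=1$ if $F$ is affine. The frame is called small or large according to $F$. We identify each $H_j$ with $\Lambda$ and put
$$
W=F\wr\sym(k),\qquad W^\circ=F^\circ\wr\sym(k),
$$
both acting on $H=\Lambda^k$. The frame {\it fits} a group $P\le\sym(H)$ if $P\le W$ and, when the frame is large, $\soc(P)=T^k$.
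\end{definition}

\begin{theorem}\label{frames}
In time $m^{O(\omega)}$ one can construct a list of frames on $H$ such that every primitive group $P$ with $H^*\le P\le\sym(H)$ is fitted by a frame in the list. For each frame, $|W^\circ|\le m^{O(\omega)}$.
\end{theorem}
\begin{proof}
Apply the O'Nan--Scott theorem to $P$. In case (O1), the group $F$ is small by Lemma~\ref{affine}. In the other cases, Lemma~\ref{product} gives a decomposition of $H$ and two regular subgroups of $F$ centralizing each other. In case (O2), the group $F$ is small by Lemma~\ref{diagonal}. In case (O3), we enlarge $F$ to $\sym(\Lambda)$ if $v\le v_0$. If $v>v_0$, we enlarge it to the normalizer of $T$ in $\sym(\Lambda)$, which is large by Lemma~\ref{as}. So some frame fits $P$.

The decompositions of $H$ are listed by Lemma~\ref{count}. There are $v^{O(1)}$ choices of $F$ of degree $v$, and generators for each can be constructed in time $v^{O(1)}$. For $D(s,T)$, we use the list of simple groups with their standard generators, and find $\aut(T)$ from the images of two generators of $T$.

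It remains to list the bijections $H_j\to\Lambda$. Composing one of them with an element of $F$ changes neither $W$ nor $T^k$. So for $F=\sym(\Lambda)$, a single bijection suffices. In general, a bijection is determined by the image of the identity and by the permutations of $\Lambda$ corresponding to $\rho_y$, where $y$ runs over generators of $H_j$. These permutations lie in $F$.

If $F=D(s,T)$, then $|F|=v^{O(1)}$. If $F=\PGaL(d,q)$, then by (R2) we may take the permutations in the Singer normalizer, whose order is at most $v^3$. Since $d(H_j)\le r$, in both cases there are $v^{O(r)}$ choices for each $j$, and $m^{O(r)}$ in all. If $F=\AGL(d,p)$, then $H$ is a $p$-group, so $d(H)\le a$. Here $|F|\le m^{d+1}$, and there are $m^{O(a^2\log2a)}$ choices.

The bound on $|W^\circ|=|F^\circ|^k\,k!$ follows from these estimates, \eqref{circ}, and Lemma~\ref{count}(ii).
\end{proof}

\section{The structure of automorphism groups: large sections}\label{s5}

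\subsection{Components}\label{comp}
Let $H$ be a normal subgroup of $G$. Fix a transversal, that is, an element $g_X$ in each coset $X\in G/H$. If $f\in\sym(G)$ permutes the cosets, its {\it component} $f_X\in\sym(H)$ at $X$ is defined by
$$
(g_Xy)^f=g_{X^f}\,y^{f_X},\qquad y\in H.
$$
Clearly, $(hf)_X=h_Xf_{X^h}$.

Now let $G^*\le K\le\sym(G)$. A $K$-block containing the identity is a subgroup, because $G_{right}\le K$. It is normal, because $K$ contains the inner automorphisms of $G$. For the rest of this section, $H$ is a minimal nontrivial block containing the identity. Then $P=K^H$ is primitive and contains $H^*$. Since $G_{left}\le K$, all components of elements of $K$ lie in $P$, whatever the transversal.

We fix a large frame that fits $P$. The $j$th factor of $\soc(P)=T^k$ is denoted by $T_j$, and the subgroup of $K$ fixing every coset of $H$ by $M$.

\subsection{Retractions}\label{retr}
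Let $H\le U\le G$. By a {\it $j$-retraction} of $U$ we mean a homomorphism $\psi:U\to H_j$ extending the projection $H\to H_j$. For $t\in T$, regarded as a permutation of $H_j$, define $t[U,\psi]\in\sym(G)$ to be trivial outside $U$ and to act on $U$ by
$$
u\mapsto u\,\psi(u)^{-1}\psi(u)^t.
$$
The image of $u$ is mapped by $\psi$ to $\psi(u)^t$, so $t\mapsto t[U,\psi]$ is a homomorphism. The permutation $t[U,\psi]$ fixes every coset of $H$. Its component at $X\subseteq U$ acts only on the $j$th coordinate, by the rule
\begin{equation}\label{local}
y\mapsto z^{-1}(zy)^t,\qquad\text{where }z=\psi(g_X).
\end{equation}

Suppose that a $j$-retraction $\psi_j$ of a subgroup $U_j$ is given for each $j$. Choose a representative in each left coset of $U_j$, and let $c_{X,j}$ represent the coset containing $X\in G/H$. Each $X$ has a unique element $g_X$ such that
\begin{equation}\label{adapted}
\psi_j(c_{X,j}^{-1}\,g_X)=1,\qquad j=1,\ldots,k.
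\end{equation}
A transversal obtained in this way is said to be {\it adapted} to the $\psi_j$.

\begin{theorem}\label{strips}
For each $j$, there are a subgroup $U_j\ge H$ and a $j$-retraction $\psi_j$ of $U_j$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\psi_j$ is the only $j$-retraction $\psi$ of $U_j$ such that $t[U_j,\psi]\in K$ for all $t\in T$.
\item[{\rm(ii)}] Let $M_j$ consist of the elements of $M$ with all components in $(H_j)_{right}$. Then $U_j$ is the union of the cosets $X$ such that $h_X=h_H$ for all $h\in M_j$.
\item[{\rm(iii)}] $H_j\trianglelefteq U_j$. If $Z(H_j)\ne1$, then $d(U_j)\le2r(G)$.
\item[{\rm(iv)}] Let $N$ be generated by the $G_{left}$-conjugates of all the $t[U_j,\psi_j]$, and let the transversal be adapted to the $\psi_j$. Then for every $f\in K$, there is $h\in N$ such that all components of $hf$ lie in $W^\circ$.
\end{enumerate}
\end{theorem}
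\begin{proof}
Since $H_{right}\le M$, we can choose a minimal normal subgroup $N$ of $K$ inside $M$. It will turn out to be the group in~(iv). Conjugation by $G_{left}$ shows that the components of $N$ at any coset form the same group $N^H$. This is a nontrivial normal subgroup of $P$ and a direct product of simple groups. No proper subproduct of $T^k$ is transitive, so $T^k$ is the only minimal normal subgroup of $P$, and $C_P(T^k)=1$. It follows that $N^H=T^k$.

Hence $N$ is a direct product of copies of $T$. For a simple factor $S$ of $N$ and a coset $X$, the group $S_X$ of components is trivial or is some $T_j$. For each pair $(X,j)$, exactly one factor $S$ has $S_X=T_j$. The union of the cosets $X$ with $S_X\ne1$ is the support of $S$.

Let $S_X=T_j$ and $1\ne y\in H_i$. The component of $\rho_y$ at $X$ normalizes $T_j$, and centralizes it exactly when $i\ne j$. Since $S$ is faithful on $X$, the permutation $\rho_y$ normalizes $S$, and centralizes it exactly when $i\ne j$. Therefore $j$ depends only on $S$. We call it the {\it index} of $S$.

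The supports of the factors of index $j$ partition $G$. These factors are permuted by $G_{left}$, which commutes with all $\rho_y$. Let $S_j$ be the one whose support $U_j$ contains $H$. Then $U_j$ is a block of $G_{left}$, and so a subgroup. The other supports are its left cosets, and $(U_j)_{left}$ normalizes $S_j$.

Identify $S_j$ with $T$ by restriction to $H_j$. For $u\in U_j$, the automorphism $\sigma\mapsto\lambda_u\sigma\lambda_u^{-1}$ of $S_j$ commutes with those induced by $(H_j)_{right}$. By Lemma~\ref{as}(ii), it has the form $t\mapsto\lambda_zt\lambda_z^{-1}$ for some $z\in H_j$, which is unique. Put $\psi_j(u)=z$. Then $\psi_j$ is a $j$-retraction. If $\sigma\in S_j$ corresponds to $t$, then
$$
u^\sigma=1^{(\lambda_u\sigma\lambda_u^{-1})\lambda_u}=u\,z^{-1}z^t.
$$
Thus $S_j=\{t[U_j,\psi_j]:t\in T\}$, and $N$ is the group described in~(iv).

We record one consequence. An element $h\in M$ that is trivial on $H$ normalizes $S_j$, and then centralizes it, because $S_j$ is faithful on $H$. Since $C_{\sym(\Lambda)}(T)=1$, we obtain:
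\begin{equation}\label{rigid}
\text{if also $X\subseteq U_j$ and $h_X$ acts only on the $j$th coordinate, then $h_X=1$.}
\end{equation}

Let $\psi$ be as in (i). By~\eqref{local} and~\eqref{rigid}, we have $t[U_j,\psi]=t[U_j,\psi_j]$ for all $t$. Now $t[U_j,\psi]$ fixes $u\in U_j$ if and only if $t$ fixes $\psi(u)$. Distinct points of $\Lambda$ have distinct stabilizers in $T$, so $\psi=\psi_j$. This proves~(i).

Let $h\in M_j$ and $h_H=\rho_y$. Applying~\eqref{rigid} to $h\rho_y^{-1}$ gives $h_X=h_H$ for all $X\subseteq U_j$. On the other hand, by Lemma~\ref{as}(i) there is $1\ne y\in H_j$ whose right multiplication $t$ on $H_j$ belongs to $T$. The element $t[U_j,\psi_j]\in M_j$ acts as $\rho_y$ on $U_j$ and trivially elsewhere. This proves~(ii).

An inner automorphism of $G$ lies in $K$ and fixes the identity. So it permutes $S_1,\ldots,S_k$, and in the same way their orbits $H_1,\ldots,H_k$ through the identity and their supports. In particular, $N_G(H_j)$ normalizes $U_j$. For $u\in U_j$, the group $H_j^u$ is some $H_i$, and its image under $\psi_j$ is nontrivial. Hence $i=j$, and $H_j\trianglelefteq U_j$.

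Suppose that $Z(H_j)\ne1$ and that $H_j$ has $c$ conjugates in $G$. The direct product of their centers is normal in $G$ and needs at least $c$ generators. So $c\le r(G)$. Let $G_0$ be the kernel of the action of $G$ on these conjugates. Then $U_j\cap G_0\trianglelefteq G_0\trianglelefteq G$, so $d(U_j\cap G_0)\le r(G)$. The quotient $U_j/(U_j\cap G_0)$ embeds in $\sym(c)$, every subgroup of which is $c$-generated~\cite{J}. This proves~(iii).

Finally, let the transversal be adapted. A factor $S$ of index $j$ is conjugate to $S_j$ by $\lambda_c$, where $c$ is the chosen representative of its support. By~\eqref{local} and~\eqref{adapted}, every element of $S$ has the same component at all cosets in the support.

Let $f\in K$, and let $j'$ be the index of $S^f$. For $X$ in the support of $S$, the component $f_X\in W$ carries the $j$th coordinate to the $j'$th by some $b_X\in F$. By the previous paragraph, applied to $S$ and $S^f$, all these $b_X$ induce the same automorphism of $T$. So they are all equal, say to $b$. By~\eqref{circ}, there is $t\in T$ with $tb\in F^\circ$. Let $h_S$ be the element of $S$ with component $t$. Then $h=\prod_Sh_S$ satisfies~(iv).
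\end{proof}

Statement (iii) yields a short list of candidates for $\psi_j$. Indeed, every $j$-retraction $\psi$ of $U_j$ satisfies $y^u=\psi(y^u)=y^{\psi(u)}$ for $y\in H_j$ and $u\in U_j$. If $Z(H_j)=1$, this determines $\psi$. Otherwise, $\psi$ is determined by the images of $2r(G)$ generators. So, given $U_j$, all its $j$-retractions can be listed in time $|G|^{O(r(G))}$.

\section{Finding automorphisms in a majorant}\label{s6}

Let $\Gamma$ be a Cayley graph over a group $G$ of order $n$, and let $1=A_0<\cdots<A_l$ be normal subgroups of $G$. Put $H^{(i)}=A_i/A_{i-1}$, and fix a transversal of $H^{(i)}$ in $G/A_{i-1}$ for each $i$. Suppose that $f\in\sym(G)$ permutes the cosets of every $A_i$. Its {\it components of level $i$} are the components, with respect to $H^{(i)}$, of the permutation it induces on $G/A_{i-1}$.

For groups $V_i\le\sym(H^{(i)})$ and $\pi\in\sym(G/A_l)$, denote by
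$$
C(V_1,\ldots,V_l;\pi)
$$
the set of all such $f$ that induce $\pi$ and whose components of level $i$ lie in $V_i$ for every $i$.

The transversals identify $G$ with $H^{(1)}\times\cdots\times H^{(l)}\times G/A_l$. Under this identification, $C(V_1,\ldots,V_l;\id)$ is a direct power of the imprimitive wreath product $V_1\wr\cdots\wr V_l$. The set $C(V_1,\ldots,V_l;\pi)$ is its coset containing the permutation that acts as $\pi$ on the last coordinate and fixes the others. The next lemma is Luks's recursion~\cite{L82}, with the running time stated in the form we need.

\begin{lemma}\label{luks}
The set $\aut(\Gamma)\cap C(V_1,\ldots,V_l;\pi)$ can be found in time polynomial in $n\,|V_1|\cdots|V_l|$.
\end{lemma}
\begin{proof}
Let $E\le C(V_1,\ldots,V_l;\id)$ and $\sigma\in\sym(G)$, and let $Z\subseteq G\times G$ be $E$-invariant. Denote by $[E\sigma,Z]$ the set of $f\in E\sigma$ such that $z$ and $z^f$ have the same color for all $z\in Z$. This set is empty or is a coset of a subgroup of $E$. If $Z_1$ and $Z_2$ are $E$-invariant, then
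\begin{equation}\label{chain}
[E\sigma,Z_1\cup Z_2]=[[E\sigma,Z_1],Z_2].
\end{equation}

We compute $[E\sigma,X\times Y]$ recursively, where $X$ and $Y$ are $E$-invariant cosets of $A_i$. For $i=0$, it suffices to compare two colors. For $i>0$, let $E_0$ be the subgroup of $E$ fixing every $A_{i-1}$-coset in $X$ and in $Y$. Then $|E:E_0|\le|V_i|^2$. For each coset of $E_0$ in $E\sigma$, apply~\eqref{chain} to the $|H^{(i)}|^2$ products of $A_{i-1}$-cosets that make up $X\times Y$. Then unite the resulting cosets into one.

Each such step makes at most $|V_i|^2|H^{(i)}|^2$ recursive calls. The rest of its work is polynomial in $n|V_i|$, by standard permutation group algorithms~\cite{Se}. It remains to apply~\eqref{chain} to all pairs of $A_l$-cosets. Since $\prod_i|H^{(i)}|\le n$, the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s7}

\subsection{Reduction to automorphism groups}
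We may assume that $n\ge2$. Let $X_i$ and $X_i'$ be the classes defining $\Gamma$ and $\Gamma'$. Define a central Cayley graph $\widetilde\Gamma$ over $G\times G'$ whose $i$th class, for $i\ge1$, is
$$
(X_i\times\{1\})\cup(\{1\}\times X_i').
$$
The pairs with two nonidentity entries form one further class.

An automorphism of $\widetilde\Gamma$ preserves the relation of differing in exactly one coordinate, so it permutes the rows and columns of $G\times G'$. Thus it has the form $(x,y)\mapsto(x^f,y^{f'})$ or $(x,y)\mapsto(y^{f'},x^f)$. A map of the second form is an automorphism exactly when $f\in\iso(\Gamma,\Gamma')$ and $f'\in\iso(\Gamma',\Gamma)$. Therefore $\Gamma\cong\Gamma'$ if and only if some generator of $\aut(\widetilde\Gamma)$ has the second form, and such a generator gives an isomorphism.

In view of~\eqref{subadd}, it remains to find the automorphism group of a central Cayley graph in time $n^{O(\omega)}$.

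\subsection{The algorithm}
The input is a central Cayley graph $\Gamma$ over $G$, where $r(G)\le r$ and $a(G)\le a$. The output is a generating set of $K=\aut(\Gamma)$. Intersections with $K$ are computed by Lemma~\ref{luks}.\medskip

\centerline{\bf Automorphism group of a central Cayley graph}\medskip

\noindent{\bf Step 1.} List all series $1=A_0<\cdots<A_l=G$ of normal subgroups (Lemma~\ref{count}). For each series, list all ways of choosing one frame on every section $H^{(i)}$ from the lists of Theorem~\ref{frames}. For each choice, perform Steps~2--4; we call this a {\it run}. Write $W_i^\circ$ for the group $W^\circ$ of the $i$th frame.\smallskip

\noindent{\bf Step 2.} For $i=1,\ldots,l$ in turn, choose a transversal of $H=H^{(i)}$ in $G/A_{i-1}$ as follows. If the $i$th frame is small, take any transversal. If it is large, perform Step~3 for each factor $H_j$ of the frame, and take a transversal adapted to the retractions found.\smallskip

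\noindent{\bf Step 3.} (a) Using any transversal at level $i$, find the group
$$
K\cap C(W_1^\circ,\ldots,W_{i-1}^\circ,(H_j)_{right};\id).
$$
Let $U\subseteq G/A_{i-1}$ be the union of the cosets of $H$ at which every generator of this group has the same component of level $i$ as at $H$. Abandon the run if $U$ is not a subgroup normalizing $H_j$, or if $Z(H_j)\ne1$ and $d(U)>2r$.

(b) List the $j$-retractions of $U$. Find one, say $\psi$, such that
$$
K\cap C(W_1^\circ,\ldots,W_{i-1}^\circ;\,t[U,\psi])\ne\varnothing
$$
for every $t$ in a fixed generating set of $T$. Store one element of each of these sets. Abandon the run if there is no such $\psi$.\smallskip

\noindent{\bf Step 4.} Store generators of $K\cap C(W_1^\circ,\ldots,W_l^\circ;\id)$.\smallskip

\noindent{\bf Step 5.} Output generators of the group $L$ generated by $G_{left}$ and the permutations stored in all runs.\medskip

Every stored permutation is an automorphism, so $L\le K$. To prove equality, take a maximal chain $1=A_0<\cdots<A_l=G$ of $K$-blocks. Let $K_i$ be the group induced by $K$ on $G/A_{i-1}$. It contains $(G/A_{i-1})^*$, and $H^{(i)}$ is a minimal nontrivial block of it. By Theorem~\ref{frames}, there is a run for this series in which the $i$th frame fits the group induced by $K_i$ on $H^{(i)}$, for every $i$.

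Consider this run. Let $L_i\le L$ be generated by the $G_{left}$-conjugates of the permutations stored at Step~3 for levels up to $i$. Then $L_i$ acts trivially on $G/A_i$. We show by induction that the run passes level $i$ and that the following holds.\medskip

$(*_i)$ {\it For every $f\in K$, there is $h\in L_i$ such that for each $i'\le i$, all components of $hf$ of level $i'$ lie in $W_{i'}^\circ$.}\medskip

For $i=0$ there is nothing to prove. Assume $(*_{i-1})$. If the $i$th frame is small, then all components of level $i$ of all elements of $K$ lie in $W_i^\circ$ (Subsection~\ref{comp}), and $(*_i)$ follows.

Let the $i$th frame be large. Since $L_{i-1}$ acts trivially on $G/A_{i-1}$, statement $(*_{i-1})$ shows that a permutation $\pi$ of $G/A_{i-1}$ belongs to $K_i$ if and only if
$$
K\cap C(W_1^\circ,\ldots,W_{i-1}^\circ;\pi)\ne\varnothing.
$$
Now apply Theorem~\ref{strips} to $K_i$. The group found at Step~3(a) induces $M_j$ on $G/A_{i-1}$. So $U=U_j$ by statement~(ii), and the run is not abandoned there by statement~(iii). By statement~(i), Step~3(b) finds $\psi_j$. Hence $L_i$ induces the group $N$ of statement~(iv).

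Given $f\in K$, we can therefore choose $h_1\in L_i$ so that the components of $h_1f$ of level $i$ lie in $W_i^\circ$. Apply $(*_{i-1})$ to $h_1f$ to obtain $h_2\in L_{i-1}$. The permutations $h_2h_1f$ and $h_1f$ act in the same way on $G/A_{i-1}$, so they have the same components of level $i$. Thus $h=h_2h_1$ proves $(*_i)$.

By $(*_l)$, the group $K$ is generated by $L_l$ and the group found at Step~4. Hence $L=K$.\medskip

It remains to bound the time. The orders of the sections of a series multiply to $n$. So Lemma~\ref{count} and Theorem~\ref{frames} show that there are $n^{O(\omega)}$ runs, and that $\prod_i|W_i^\circ|\le n^{O(\omega)}$ in each of them. In one run, Step~3 is performed at most $\log n$ times. Each time it examines $n^{O(r)}$ retractions, by the remark at the end of Section~\ref{s5}. Every application of Lemma~\ref{luks} takes time $n^{O(\omega)}$. The total time is therefore $n^{O(\omega)}$, and Theorem~\ref{main} is proved.\hfill$\square$

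\end{document}
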